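# A short proof of the geometric relations for derived non-archimedean stable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porta and Yu proved five relations between the derived stacks of stable maps to a smooth rigid analytic space, and deduced the axioms of non-archimedean quantum K-theory. We give a shorter proof, valid for an arbitrary target. The main observation is that maps to a derived affinoid are controlled by maps to the affine line. This reduces the relations to facts about structure sheaves on the classical stacks of curves. The K-theoretic axioms then follow without deformation to the normal bundle.

## 1. Statements

### 1.1. Notation

Let $k$ be a complete non-archimedean field with nontrivial valuation. A *stack* is a hypercomplete étale sheaf of spaces on derived $k$-affinoids. It is *geometric* if it is $n$-geometric for some $n$, level $-1$ being the derived affinoids. These are the derived $k$-analytic stacks of [PY]. Fibre products, pullbacks and pushforwards are derived. We write $t_0Z$ for the truncation of a derived analytic space $Z$, and $|Z|$ for the topological space of the associated adic space.

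For a modular graph $\tau$, a *$\tau$-curve* is a collection of prestable curves $C_v$ of genus $g(v)$, marked by the tails and half-edges at $v$. Let $\mathfrak M_\tau\supset\overline M_\tau$ be the classical stacks of prestable and stable $\tau$-curves. Let $\mathfrak C_v$ be the universal curve at $v$, and $\mathfrak C_\tau$ the universal curve glued along the edges. The same symbols denote the analytifications. As in [PY], graphs are stable, except for the subdivided graphs in (5) below.

Fix a morphism $X\to S$ of rigid spaces. Let
$$\mathcal M(\tau,\beta)\subset \mathbf{Map}_{\mathfrak M_\tau\times S}(\mathfrak C_\tau\times S,\ \mathfrak M_\tau\times X)$$
be the substack of maps that are fibrewise stable and have class $\beta(v)$ on $C_v$. This is the stack $\mathbb R\overline M(X/S,\tau,\beta)$ of [PY]; see §4. We keep the conventions of [PY] on curve classes: they are additive over components, zero on constant maps, and locally constant in families.

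Call a cocone $Z_\bullet\to Z$ of stacks a *universal colimit* if
$$\operatorname{Map}(T,Y)\xrightarrow{\sim}\lim\operatorname{Map}(T\times_ZZ_\bullet,Y)$$
for every stack $T\to Z$ and every geometric $Y$. If its terms are geometric, such a cocone is in particular a colimit in derived $k$-analytic stacks. Both sides of the formula turn colimits in $T$ into limits. Hence the condition can be tested on derived affinoids $T$, and it is smooth-local on $Z$.

### 1.2. The theorems

**Theorem A.** *Let $X\to S$ be any morphism of rigid $k$-analytic spaces.*

1. **Products.** $\mathcal M(\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2)\simeq\mathcal M(\tau_1,\beta_1)\times_S\mathcal M(\tau_2,\beta_2)$.

2. **Cutting edges.** *If $\sigma$ is obtained from $\tau$ by cutting an edge, evaluation at the two new tails gives*
$$\mathcal M(\tau,\beta)\simeq X\times_{X\times_SX}\mathcal M(\sigma,\beta).$$

3. **Universal curve.** *Let $\sigma$ be obtained from $\tau$ by forgetting a tail at $w$, and let $\mathfrak C_w\to\mathfrak M_\sigma$ be the universal curve at $w$. Forgetting the mark, stabilizing, and recording the image of the mark gives*
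$$\mathcal M(\tau,\beta)\simeq\mathfrak C_w\times_{\mathfrak M_\sigma}\mathcal M(\sigma,\beta).$$

4. **Forgetting tails.** *In the same situation, $\Psi:\mathcal M(\tau,\beta)\to\overline M_\tau\times_{\overline M_\sigma}\mathcal M(\sigma,\beta)$ is the base change of $\rho:\mathfrak C_w\to\overline M_\tau\times_{\overline M_\sigma}\mathfrak M_\sigma$. Moreover $\Psi_*\mathcal O\simeq\mathcal O$.*

5. **Contracting edges.** *Let $\sigma$ be obtained from $\tau$ by contracting an edge or loop $e$, and $\tilde\sigma$ from $\sigma$ by adding tails. For $l\ge1$, form $\tau_l$ by replacing $e$ with a chain of $l$ edges whose new vertices have genus $0$. Let $(\tau_l^i,\beta_l^{ij})$ run over the ways $i$ of lifting the added tails, and the ways $j$ of lifting $\beta$, to $\tau_l$. Put*
$$Z_l=\coprod_{i,j}\mathcal M(\tau_l^i,\beta_l^{ij}),\qquad Z=\overline M_\tau\times_{\overline M_\sigma}\mathcal M(\tilde\sigma,\beta).$$
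*Contracting one edge of the chain gives $l$ face maps $Z_l\to Z_{l-1}$. The maps $p_l:Z_l\to Z$ exhibit $Z$ as the universal colimit of this semi-simplicial stack, and $\mathcal O_Z\simeq\lim_l p_{l*}\mathcal O_{Z_l}$.*

For smooth $X/S$, this is the main theorem of [PY], Theorem 1.2 there. We also recover Theorems 1.1 and 1.3 of [PY].

**Theorem B.** *If $X/S$ is smooth and separated, then $\mathcal M(\tau,\beta)$ is geometric, locally of finite presentation and derived lci over $S$.*

*Suppose further that $S=\operatorname{Sp}k$, that $k$ is discretely valued of residue characteristic $0$, and that $X$ is proper with a Kähler structure. Let $\mathrm{st}:\mathcal M(\tau,\beta)\to\overline M_\tau$ stabilize the domain. For $a=\bigotimes a_i$ with $a_i\in K_0(X)$, the classes*
$$K_{\tau,\beta}(a)=\mathrm{st}_*\big(\textstyle\bigotimes_i\mathrm{ev}_i^*a_i\big)\in K_0(\overline M_\tau)$$
*are defined. For connected $\tau$, with universal curve $p$ over $\overline M_\tau$,*
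$$K_{\tau,0}(a)=\mathrm{pr}_{2*}\Big(\mathrm{pr}_1^*\big(\textstyle\prod a_i\big)\cdot\lambda_{-1}\big((T_X\boxtimes R^1p_*\mathcal O)^\vee\big)\Big).\tag{B0}$$
*In the situations (1), (2), (4), (5) of Theorem A, respectively,*
$$\begin{aligned}
K_{\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2}(a\otimes b)&=K_{\tau_1,\beta_1}(a)\boxtimes K_{\tau_2,\beta_2}(b),\\
K_{\tau,\beta}(a)&=K_{\sigma,\beta}(a\otimes\Delta_*\mathcal O_X),\\
K_{\tau,\beta}(a\otimes\mathcal O_X)&=\Phi^*K_{\sigma,\beta}(a),\\
\Phi^*\Omega_*K_{\tilde\sigma,\beta}(a)&=\textstyle\sum_l(-1)^{l+1}\sum_{i,j}\Psi^i_{l*}K_{\tau_l^i,\beta_l^{ij}}(a).
\end{aligned}$$
*Here $\Phi:\overline M_\tau\to\overline M_\sigma$, $\Omega:\overline M_{\tilde\sigma}\to\overline M_\sigma$ and $\Psi_l^i:\overline M_{\tau_l^i}\to\overline M_\tau$ are the natural maps. Unstable vertices are omitted in $\overline M_{\tau_l^i}$.*

Separatedness and connectedness in Theorem B are implicit in [PY]. The first is a hypothesis of the representability theorem quoted there. The second is needed for the identification $t_0\mathcal M(\tau,0)=X\times\overline M_\tau$ used there.

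The indexing in (5) also needs a comment. In [PY, §5.5], the objects of the indexing category carry a chosen contraction to $\tau$. Read literally, that category has a final object when no tails are added, and the colimit would be just $Z_1$. The semi-simplicial diagram is the one required by [PY, Theorem 1.2(5)] and by the alternating sum deduced from it.

### 1.3. Earlier work and what is new

In algebraic geometry, the classical relations are due to Knudsen [Kn] and Behrend–Manin [BM], and their virtual forms to Behrend [Be] and Lee [Le]. The alternating sum over chains goes back to Givental [Gi]. Derived stable maps were studied by Schürg–Toën–Vezzosi [STV]. Mann–Robalo [MR] used Costello's stacks [Co] and colimits over chains in genus $0$. The only proof I know of the analytic theorem is that of [PY], on which [PY5] builds.

The present proof uses no lemma of [PY]. It removes smoothness from Theorem A and makes four simplifications.

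- **No derived stabilization.** [PY, §§4.4, 5.3] constructs the stabilization of derived prestable maps, proves a universal property to glue it, and then compares mapping spaces using auxiliary sections. We write down the map in the opposite direction, see that it is étale, and count its fibres.
- **One gluing lemma.** Relations (2) and (5) are both base changes of one diagram of coordinate subspaces.
- **No deformation theory of the stack of all derived analytic spaces** [PY, §3]. A dimension count replaces it.
- **No deformation to the normal bundle.** This also removes relative analytification, formal moduli problems and $\mathbb A^1$-invariance [PY, §§6, 8.1]. We compute the homotopy sheaves of $\mathcal O$ instead.

## 2. Results used

We use the following foundations of derived analytic geometry.

**(A1)** $\operatorname{Map}(Z,\mathbf A^1)=\Omega^\infty\Gamma(Z,\mathcal O)$. A derived affinoid embeds as a closed subspace of a polydisc. On a derived affinoid, $\Gamma$ is a t-exact equivalence from coherent sheaves to coherent modules; in particular, functions detect equivalences of derived affinoids. Base change of a finite morphism is computed by the tensor product. See [PY2] and [PY4, §§3–4].

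**(A2)** For derived analytic spaces, $\operatorname{Map}(Z,Y)=\lim_n\operatorname{Map}(t_{\le n}Z,t_{\le n}Y)$. The spaces $Z$ and $t_0Z$ have the same étale site. A morphism is smooth if and only if it is locally étale over a relative affine space, if and only if its truncation is smooth and its cotangent complex is a vector bundle. The cotangent complex of a closed immersion is the algebraic one. See [PY2] and [PY3, §§5, 7].

**(A3)** Proper morphisms of finite coherent cohomological dimension preserve coherence and satisfy base change and the projection formula [PY1, PY4].

**(A4)** Let $p:C\to T$ be a proper flat family of curves over a derived affinoid. Let $Y\to T$ be flat, separated and locally of finite presentation. Then $\mathbf{Map}_T(C,Y)$ is a derived analytic space locally of finite presentation over $T$, with relative tangent complex $p_*f^*\mathbb T_{Y/T}$ at $f$ [PY4, §8].

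We also use the following classical facts about curves.

**(C1)** $\mathfrak M_{g,n}$ is smooth of dimension $3g-3+n$. The maps $\overline M_{g,n+m}\to\mathfrak M_{g,n}$ are smooth of relative dimension $m$ and jointly surjective. Gluing maps are finite and unramified. On a strictly henselian smooth chart at a curve $C$, the smoothing parameters $t_\mu$ of the nodes are part of a regular system of parameters. There a gluing map is the disjoint union of loci $\{t_\mu=0:\mu\in I\}$, one for each way of cutting $C$ along a set $I$ of nodes into the given graph. See [DM, Kn, Be] and [BS, §2.1].

**(C2)** Stabilization of curves commutes with base change, gluing and forgetting marks. A morphism $c$ of families of prestable curves that fibrewise only contracts rational trees, to smooth points or nodes, satisfies $c_*\mathcal O=\mathcal O$ [Kn, BM].

**(C3)** From a family $C$ of pointed prestable curves with an arbitrary extra section $x$, Knudsen constructs a family $C^+$ with one more mark and a map $c:C^+\to C$, compatibly with base change. If $x$ is a smooth unmarked point, then $c$ is an isomorphism. Otherwise $C^+$ acquires a *bubble*: a smooth rational component carrying the new mark and exactly two other special points. The bubbles form a $\mathbf P^1$-bundle over the reduced locus where $x$ is special. For stable curves this gives $\overline C_{g,n}\cong\overline M_{g,n+1}$ [Kn, §2]. The construction is local near $x$, so the prestable case follows from the stable case by adding marks elsewhere.

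**(C4)** The analytification of $\mathfrak M_{g,n}$ classifies families of prestable curves over rigid spaces. Indeed, such families are étale-locally projective, so relative GAGA applies [Cn], [Yu, §8]. In local arguments we take our families to be projective.

## 3. Four lemmas on maps

**Lemma 1 (testing on the affine line).** *Let $Z_\bullet\to Z$ be a jointly surjective cocone of derived analytic spaces with $\Gamma(Z,\mathcal O)\simeq\lim\Gamma(Z_\bullet,\mathcal O)$. Then $\operatorname{Map}(Z,Y)\simeq\lim\operatorname{Map}(Z_\bullet,Y)$ for every derived affinoid $Y$.*

*Proof.* The stacks $Y$ for which the conclusion holds are closed under limits. They include $\mathbf A^1$, hence all $\mathbf A^m$ and their loop spaces $\Omega^n\mathbf A^m$ at the origin. By surjectivity they include the polydiscs, which are open in $\mathbf A^m$. We build a derived affinoid $Y$ from these by the usual attachment of cells.

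Start with a closed immersion $Y\to Y_0$ into a polydisc. Suppose given $Y\to Y_n$ such that the fibre $I_n$ of $\mathcal O(Y_n)\to\mathcal O(Y)$ is $n$-connective. Finitely many generators of $\pi_nI_n$ define a map $Y_n\to\Omega^n\mathbf A^m$ with a nullhomotopy on $Y$. Let $Y_{n+1}$ be the fibre of this map. By (A1), $\mathcal O(Y_{n+1})$ is obtained by attaching $(n+1)$-cells that kill those generators. So $I_{n+1}$ is $(n+1)$-connective.

Thus $t_{\le q}Y\simeq t_{\le q}Y_n$ for $n>q$, and $Y=\lim Y_n$ by (A2). ∎

**Lemma 2 (contraction).** *Let $c:C^+\to C$ be a proper surjection of derived analytic spaces with $c_*\mathcal O=\mathcal O$. Let $f:C^+\to Y$ be a map to a derived analytic space that is constant on the fibres of $|c|$. Then the space of factorizations of $f$ through $c$ is contractible.*

*Proof.* Since $|c|$ is closed and surjective, $|f|=h\circ|c|$ for a unique continuous map $h:|C|\to|Y|$. The spaces of factorizations over opens $V\subset C$ form a sheaf. If $h(V)$ lies in an affinoid open of $Y$, every factorization over $V$ lands in that open. The space of factorizations is then contractible, by Lemma 1 applied to $c^{-1}V\to V$. These opens $V$ form a covering sieve. ∎

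Applying the lemma to both $X$ and $S$ gives the same statement for $S$-maps to $X$.

Let $N=\{t_1\cdots t_r=0\}\subset\mathbf A^r$. For $\emptyset\ne I\subset\{1,\dots,r\}$, let $N_I=\{t_i=0:i\in I\}$. The spaces $N_l=\coprod_{|I|=l}N_I$ form a semi-simplicial space over $N$, whose face maps omit one element of $I$.

**Lemma 3 (gluing).** *Suppose that an augmented semi-simplicial stack $p_\bullet:Z_\bullet\to Z$ is, smooth-locally on $Z$, a base change of some $N_\bullet\to N$. Then it is a universal colimit, and $\mathcal O_Z\simeq\lim p_{l*}\mathcal O_{Z_l}$.*

*Proof.* It suffices to treat $N_\bullet\to N$. A limit over this diagram is the limit over the poset of the $N_I$. Split the poset according to whether $r\in I$, and induct on $r$. This reduces us to the square formed by
$$N,\qquad \{t_1\cdots t_{r-1}=0\},\qquad \{t_r=0\},\qquad \{t_1\cdots t_{r-1}=t_r=0\}.$$
Their structure sheaves form a Mayer–Vietoris short exact sequence. Base change to a derived affinoid $T\to N$ therefore gives closed subspaces $T_1,T_2,T_{12}$ of $T$ with
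$$\mathcal O_T\simeq\mathcal O_{T_1}\times_{\mathcal O_{T_{12}}}\mathcal O_{T_2}.$$
This proves the assertion about $\mathcal O_Z$. It remains to show that
$$\operatorname{Map}(T,Y)\to\operatorname{Map}(T_1,Y)\times_{\operatorname{Map}(T_{12},Y)}\operatorname{Map}(T_2,Y)\tag{3.1}$$
is an equivalence for every $n$-geometric $Y$. For $n=-1$ this is Lemma 1. We induct on $n$, as in the algebraic case [Lu].

Paths between two maps $T\to Y$ are sections of the $(n-1)$-geometric stack $T\times_{Y\times Y}Y$ over $T$. The inductive hypothesis, applied to this stack and to $T$, shows that (3.1) is fully faithful. Essential surjectivity is therefore étale-local on $T$. It is clear away from $T_{12}$.

Take compatible maps $y_1,y_2$ and work near a point of $T_{12}$. Étale neighbourhoods in a closed subspace extend locally to the ambient space. So we may assume that $y_1$ lifts to a smooth affinoid chart $U\to Y$. This lift gives a section, over $T_{12}$, of the smooth map $U\times_YT_2\to T_2$. The section extends étale-locally to $T_2$: lift it to a chart étale over $\mathbf A^d_{T_2}$, and extend its $d$ coordinates. We now have compatible lifts of $y_1$ and $y_2$ to $U$. They glue by Lemma 1. ∎

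The last lemma is a form of Mumford's rigidity lemma.

**Lemma 4 (rigidity).** *Let $p:C\to T$ be a family of connected pointed prestable curves over a rigid space, and let $f:C\to X$ be a morphism.*

(a) *There is an open and closed decomposition $T=T'\sqcup T''$ such that $f$ factors through $p$ over $T'$ and is nonconstant on every fibre over $T''$.*

(b) *The locus where $f$ is unstable is Zariski closed.*

*Proof.* (a) Work étale-locally, with $T=\operatorname{Sp}A$. We may choose sections $s_j$ in the smooth locus meeting every component of every fibre. We may also assume that $fs_j$ lands in an affinoid open $X_j$, and that the completion of $C$ along $s_j$ is $A[[z]]$. Expand all $f^*a$, for $a\in\mathcal O(X_j)$, along $s_j$. Let $J\subset A$ be generated by the coefficients of the positive powers of $z$, for all $j$.

A rigid point $t$ lies in $V(J)$ exactly when $f$ is constant on $C_t$. In that case, over each Artinian thickening $t_n$ of $t$, the map $f$ lands in an affinoid. It then factors through $t_n$, because $H^0(C_{t_n},\mathcal O)=\mathcal O(t_n)$. Thus $J\subset\mathfrak m_t^n$ for all $n$, so $J_t=0$. Hence $T'=V(J)$ is open and closed. Over $T'$, the maps $f$ and $fs_1p$ agree on all infinitesimal neighbourhoods of rigid points, so they are equal.

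(b) A fibre is unstable exactly when it can be cut along nodes so that $f$ is constant on some piece $C_v$ with $2g(v)-2+\mathrm{val}(v)\le0$. For each graph $\Gamma$ and each such vertex $v$, part (a) shows that this condition defines an open and closed subspace of the classical fibre product of $T$ and $\mathfrak M_\Gamma$ over $\mathfrak M_{g,n}$. These spaces are finite over $T$, and locally only finitely many $\Gamma$ occur. The unstable locus is the union of their images. ∎

## 4. Derived families of curves

The definitions in [PY] allow arbitrary proper flat families of prestable curves over derived bases. Let $\mathfrak M'$ be the stack of such families of type $(g,n)$, and put $\mathfrak M=\mathfrak M_{g,n}$.

**Proposition 5.** *The map $\mathfrak M\to\mathfrak M'$ is an equivalence.*

*Proof.* By flatness and (C4), the two stacks agree on classical affinoids. Take a smooth affinoid chart $U\to\mathfrak M$ and a derived affinoid $T\to\mathfrak M'$. The stack $I=T\times_{\mathfrak M'}U$ classifies pointed isomorphisms between the two families over $T\times U$. It is open in the space of maps preserving the marks, so it is a derived analytic space by (A4).

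At a rigid point with curve $(C,s_i)$, the tangent complex of $I\to T\times U$ is
$$R\mathrm{Hom}\big(\Omega_C,\mathcal O_C(-\textstyle\sum s_i)\big).$$
Its cohomology lies in degrees $0$ and $1$, and its Euler characteristic is $-(3g-3+n)$, by [DM, §1] and Riemann–Roch. Thus the fibre of $\mathbb L_{I/T}$ has homology only in degrees $0$ and $1$, with Euler characteristic $d=\dim U-(3g-3+n)$.

On the other hand, $t_0I=t_0T\times_{\mathfrak M}U$ is smooth over $t_0T$ of relative dimension $d$. So $H_0$ has dimension $d$, and $H_1=0$. By (A2), $I\to T$ is smooth.

It follows that the charts $U$ cover $\mathfrak M'$. Their fibre products over $\mathfrak M'$ are smooth over classical spaces, hence classical, hence equal to their fibre products over $\mathfrak M$. The two stacks are therefore quotients of the same groupoid. ∎

In [PY], the glued curve is defined as a pushout. The proof of (2) below shows that every base change of $\mathfrak C_\tau$ has that universal property. So the two definitions of $\mathcal M(\tau,\beta)$ agree.

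## 5. Proof of Theorem A

### Products and cutting edges

A map out of a disjoint union is a pair of maps. Stability and class are conditions on the individual curves $C_v$. This proves (1).

For (2), we have $\mathfrak M_\tau=\mathfrak M_\sigma$. The two new tails give a diagram
$$\mathfrak M_\sigma\rightrightarrows\mathfrak C_\sigma\to\mathfrak C_\tau .$$
Locally on $\mathfrak C_\tau$ this is a smooth base change of $N_\bullet\to N$, with $r=2$ along the glued node and $r=1$ elsewhere. Apply Lemma 3 with targets $X$ and $S$. Over any derived base, an $S$-map from the glued $\tau$-curve is then an $S$-map from the glued $\sigma$-curve together with a path between its two evaluations. Stability and class are unchanged. This proves (2).

### The universal curve

Knudsen's construction gives a map
$$\kappa:\mathfrak C_w\to\mathfrak M_\tau,\qquad (C,x)\mapsto C^+ .$$

*Step 1: $\kappa$ is representable and étale.* An automorphism of $(C,x)$ is determined by the one it induces on $C^+$, so $\kappa$ is representable. Add $m$ marks, away from $x$, that make $C$ stable. This gives smooth maps $V\to\mathfrak C_w$ of relative dimension $m$ which cover $\mathfrak C_w$. By (C3), $V$ is open in a stack of stable $\tau$-curves with $m$ additional marks. By (C1), $V\to\mathfrak M_\tau$ is also smooth of relative dimension $m$. Hence $\kappa$ is étale. (This fact is implicit in Costello's stacks [Co]; see [BS, §2.2].)

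Let $\mathfrak B\subset\mathfrak C_w$ be the reduced closed substack of marks and nodes. Then $\kappa$ identifies $\mathfrak C_w\setminus\mathfrak B$ with $\mathfrak M_\tau$. A geometric fibre of $\mathfrak B\to\mathfrak M_\tau$ is empty unless the last mark lies on a bubble. In that case it is one point, given by contracting the bubble.

*Step 2: the comparison map is étale.* Put $\mathcal U=\mathfrak C_w\times_{\mathfrak M_\sigma}\mathcal M(\sigma,\beta)$, and write $c:C^+\to C$ also for the induced map of glued curves. Inserting a bubble preserves stability and class, so we have a map
$$u:\mathcal U\to\mathcal M(\tau,\beta),\qquad (C,x,f)\mapsto(C^+,fc).$$

Fix a derived affinoid $T\to\mathcal M(\tau,\beta)$, with stable map $f^+$. Let $W=T\times_{\mathfrak M_\tau}\mathfrak C_w$, which is étale over $T$. The fibre $\mathcal U_T$ of $u$ classifies a point of $W$ together with a factorization $f^+=fc$ in which $f$ is stable.

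Let $B\subset t_0W$ be the preimage of $\mathfrak B$, so that $W\setminus B\cong T$. Apply Lemma 4(a) to the family of bubbles over $B$. It gives $B=B'\sqcup B''$, where $f^+$ contracts the bubbles over $B'$ and contracts none over $B''$.

There is no factorization over a base that meets $B''$. Over any base mapping to $W\setminus B''$, the space of factorizations is contractible by Lemma 2, since $c_*\mathcal O=\mathcal O$ by (C2) and (A3). So $\mathcal U_T$ is the locus in $W\setminus B''$ where $f$ is stable. This locus is Zariski open by Lemma 4(b). Hence $\mathcal U_T\to T$ is étale.

*Step 3: each fibre is one point.* Let $D\subset t_0T$ be the Zariski closed locus where forgetting the last mark makes $f^+$ unstable. The map $f$ is stable along $B'$, because contracting a bubble does not change the number of special points on the other components. On $W\setminus B\cong T$, it is stable exactly off $D$. Thus $\mathcal U_T$ has the two strata
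$$T\setminus D\qquad\text{and}\qquad B'.$$

We claim that $B'\to T$ has one-point geometric fibres over $D$ and empty fibres elsewhere. Since $\sigma$ is stable, forgetting the mark destabilizes a stable map exactly when the mark lies on a contracted bubble. This proves the claim over rigid points.

To pass to all points of $|T|$, note that $B'\times_T(T\setminus D)$ and $B''\times_TD$ have no rigid points, so they are empty. Also, whether the mark lies on a bubble depends only on the dual graph, so it is a Zariski constructible condition. It holds at all rigid points of $D$, hence on all of $|D|$. The claim now follows from the description of the fibres of $\mathfrak B$ in Step 1.

An étale sheaf whose stalks at all adic geometric points are singletons is final [Hu, §2.5]. So $\mathcal U_T\simeq T$, and $u$ is an equivalence.

The inverse of $u$ forgets the mark, contracts the bubble that becomes unstable, and records the image of the mark. By Lemma 2, a contraction with $c_*\mathcal O=\mathcal O$ is determined by its fibres, even over a derived base. So this inverse is the map defined in [PY]. This proves (3).

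### Forgetting tails

By (C3), $\overline M_\tau\times_{\overline M_\sigma}\mathfrak M_\sigma$ is the stabilization of the curve $\mathfrak C_w\to\mathfrak M_\sigma$. The map $\rho$, whose first component is the stabilization of $C^+$, is the stabilizing contraction. Indeed, the two resulting maps $\mathfrak C_w\to\overline M_\tau$ agree over stable curves. They therefore agree everywhere, since $\mathfrak C_w$ is smooth and $\overline M_\tau$ has finite diagonal. Hence $\rho_*\mathcal O=\mathcal O$ by (C2).

By (3), the base change of $\rho$ along $\mathcal M(\sigma,\beta)\to\mathfrak M_\sigma$ is $\Psi$. Then (A3) gives $\Psi_*\mathcal O=\mathcal O$. This proves (4).

### Contracting edges

We first work with the algebraic stacks
$$\mathfrak Z=\overline M_\tau\times_{\overline M_\sigma}\mathfrak M_{\tilde\sigma},\qquad \mathfrak Z_l=\coprod_i\mathfrak M_{\tau_l^i}.$$
For now, take the classical fibre product. All these stacks are finite and unramified over $\mathfrak M_{\tilde\sigma}$.

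Orient $e$, and call a node *oriented* if its two branches are ordered. Then $\mathfrak Z_l$ classifies $\tilde\sigma$-curves with a list of $l$ oriented nodal sections that cut the curve into the shape $\tau_l$. The face maps delete an entry of the list, so they satisfy the semi-simplicial identities.

*Step 1: the fibres.* Fix a geometric point of $\mathfrak M_{\tilde\sigma}$. Let $C$ be its curve at the vertex to which $e$ is contracted. Let $c:C\to C'$ be the stabilization after forgetting the added marks.

Call a node of $C$ *essential* if it does not cut off a genus $0$ subcurve carrying at most one mark of $\sigma$. The map $c$ prunes such subcurves and then collapses chains of two-pointed rational curves. So the essential nodes lie over nodes of $C'$. Those over a given node $\nu$ are the successive nodes $\mu_1,\dots,\mu_r$, with $r\ge1$, of a chain joining the two branches of $\nu$. An orientation of $\nu$ orders and orients them.

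A point of $\mathfrak Z$ over our point is an oriented node $\nu$ that cuts $C'$ into the shape $\tau$. The nodes listed by a point of $\mathfrak Z_l$ are essential, because $\tau$ is stable. They have the same oriented image $\nu$, because $c$ collapses the pieces between them. Conversely, any $l$ of the nodes $\mu_1,\dots,\mu_r$ over such a $\nu$ cut $C$ into the shape $\tau_l$. Hence:

$(*)$ *The points of $\mathfrak Z_l$ over $\nu$ are the $l$-element subsets of $\{\mu_1,\dots,\mu_r\}$.*

Since stabilization commutes with gluing, there is a map $\mathfrak Z_1\to\mathfrak Z$. Its two composites with the face maps from $\mathfrak Z_2$ agree on geometric points. They therefore agree, because $\mathfrak Z$ is unramified over $\mathfrak M_{\tilde\sigma}$. This defines the augmentation $\mathfrak Z_\bullet\to\mathfrak Z$. No higher coherence is needed, since classical stacks representable over $\mathfrak M_{\tilde\sigma}$ form an ordinary category.

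*Step 2: the local equation.* Pass to a strictly henselian smooth chart $P$ at our point. By (C1), the piece of $\mathfrak Z_P$ indexed by $\nu$ is cut out by the pullback $t_\nu$ of the smoothing parameter of $\nu$. We claim that
$$t_\nu=(\text{unit})\cdot t_{\mu_1}\cdots t_{\mu_r}.\tag{5.1}$$

As $P$ is regular, it suffices to compare divisors. The function $t_\nu$ is invertible where the curve is smooth. At the generic point of $\{t_\mu=0\}$, the curve has the single node $\mu$. If $\mu$ is not essential, the stabilization is smooth there, so $t_\nu$ is a unit. If $\mu$ is essential, the curve is already stable there, and its node specializes to $c(\mu)$. So $t_\nu$ vanishes there exactly when $c(\mu)=\nu$. In that case $t_\nu$ and $t_\mu$ are smoothing parameters of the same node of the same family, and the order of vanishing is one. This proves (5.1).

In particular $t_\nu$ is not a zero divisor, so $\mathfrak Z$ is also the derived fibre product. By (C1), $(*)$ and (5.1), the diagram $\mathfrak Z_\bullet\to\mathfrak Z$ is locally the base change of $N_\bullet\to N$ along the smooth map $(t_{\mu_1},\dots,t_{\mu_r})$. This description spreads from $P$ to an étale neighbourhood in the chart, and it persists under analytification.

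*Step 3: base change.* Pull back along $\mathcal M(\tilde\sigma,\beta)\to\mathfrak M_{\tilde\sigma}$. Then $\mathfrak Z$ becomes $Z$. Listing nodes changes neither the glued curve nor the stability of a map from it. So $\mathfrak Z_l$ becomes $Z_l$, with $j$ recording the classes of the pieces. Lemma 3 now gives (5). This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $X/S$ be smooth and separated. By Lemma 4(b), $\mathcal M(\tau,\beta)$ is open in the mapping stack. By (A4), it is representable and locally of finite presentation over $\mathfrak M_\tau\times S$, with relative cotangent complex $(p_*f^*T_{X/S})^\vee$. This complex is perfect of homological Tor-amplitude $[0,1]$, because $p$ is a flat family of curves. Since $\mathfrak M_\tau$ is smooth, the first assertion follows.

Now impose the remaining hypotheses. Like [PY], we use Yu's Gromov compactness theorem: stable maps of fixed type and bounded Kähler degree form a proper Deligne–Mumford stack [Yu, Theorem 1.3 and §§8–9]. The degree is an intersection number with ample classes on the special fibre of a formal model [Yu, §§4–5]. It is therefore positive on nonconstant maps and constant in flat families, so it depends only on the curve class. Gluing maps are finite, so every $\mathcal M(\tau,\beta)$ is proper and Deligne–Mumford.

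We need two more lemmas. The first adapts [SP, Tag 072B] to stacks.

**Lemma 6.** *In characteristic $0$, a morphism $M\to M'$ of quasi-compact separated analytic Deligne–Mumford stacks has finite coherent cohomological dimension.*

*Proof.* We may pass to truncations. Choose an étale cover $U\to M$ by an affinoid, and let $d$ bound the cardinalities of its geometric fibres. The terms $U_q$ of its Čech nerve are affinoid, so $F(U_\bullet)$ computes $H^*(M,F)$ for a coherent sheaf $F$.

Antisymmetrization
$$\frac1{(q+1)!}\sum_{s\in\mathfrak S_{q+1}}\operatorname{sgn}(s)\,s$$
is an endomorphism of this complex, homotopic to the identity by acyclic models. For $q\ge d$, the space $U_q$ is covered by the open and closed loci where two coordinates coincide. On each such locus a transposition acts trivially, so antisymmetric sections vanish. Thus $H^q(M,F)=0$ for $q\ge d$.

The same bound holds after base change to any affinoid étale over $M'$. ∎

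The second lemma uses the standard Koszul presentation of a derived lci space; compare [AG, §2.1].

**Lemma 7.** *Let $Z$ be a derived lci analytic Deligne–Mumford stack over $k$, in characteristic $0$. Then $\mathcal O_Z$ is locally bounded. If $Z_0=t_0Z$ is smooth, then $E=\pi_1(\mathbb L_Z|_{Z_0})$ is a vector bundle and $\pi_n\mathcal O_Z\cong\Lambda^nE$.*

*Proof.* Locally embed $Z$ in a polydisc $P$, and let $I$ be the fibre of $\mathcal O_P\to\mathcal O_Z$. The complex $\mathbb L_{Z/P}[-1]$ is a vector bundle, whose $\pi_0$ is generated by $\pi_0I$. Lift a local basis to $f_1,\dots,f_m\in\pi_0I$. The map from $Z$ to the derived zero locus of the $f_i$ is a closed immersion with zero cotangent complex, hence a local equivalence. So $\mathcal O_Z$ is locally a Koszul algebra, which is bounded.

Suppose $Z_0$ is smooth. After a local invertible linear change, the $f_i$ consist of a regular sequence followed by zeros. Hence $\pi_1\mathcal O_Z$ is locally free, and the multiplication maps $\Lambda^n\pi_1\mathcal O_Z\to\pi_n\mathcal O_Z$ are isomorphisms. Finally,
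$$\pi_1\mathcal O_Z\cong\pi_2\mathbb L_{Z_0/Z}\cong\pi_1(\mathbb L_Z|_{Z_0}),$$
by the Hurewicz isomorphism for the cotangent complex and the transitivity sequence. ∎

Represent the $a_i$ by perfect complexes, and put $F=\bigotimes\mathrm{ev}_i^*a_i$. By Lemma 7, $F$ is bounded coherent. By Lemma 6 and (A3), so is $\mathrm{st}_*F$. It is then perfect, because $\overline M_\tau$ is smooth. So the invariants are defined. Lemma 6 also lets us use base change and the projection formula below.

**Mapping to a point.** Let $Z=\mathcal M(\tau,0)$. Maps of class $0$ are fibrewise constant, so their domains are stable. Lemma 4(a) gives $Z_0=X\times\overline M_\tau$. Since $\Omega_{\overline M_\tau}|_{Z_0}\to\Omega_{Z_0}$ is injective, the transitivity sequence gives
$$E=\pi_1(\mathbb L_Z|_{Z_0})=\pi_1(\mathbb L_{Z/\overline M_\tau}|_{Z_0})=(T_X\boxtimes R^1p_*\mathcal O)^\vee .$$
By Lemma 7, the Postnikov filtration of $\mathcal O_Z$ is finite, with graded pieces $\Lambda^nE[n]$ supported on $Z_0$. Tensor it with $F$ and apply $\mathrm{st}_*$. This gives (B0).

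**Products.** Use Theorem A(1) and the Künneth formula, which follows from (A3).

**Cutting edges.** By Theorem A(2) and base change, $\mathcal O_{\mathcal M(\tau,\beta)}$ pushes forward to $(\mathrm{ev}\times\mathrm{ev})^*\Delta_*\mathcal O_X$ on $\mathcal M(\sigma,\beta)$. Tensor with $F$ and push forward to $\overline M_\sigma=\overline M_\tau$.

**Forgetting tails.** The evaluations at the remaining marks factor through $\mathcal M(\sigma,\beta)$. By Theorem A(4), $\Psi_*\Psi^*$ is the identity on perfect complexes. Base change along $\Phi$ gives the formula.

**Contracting edges.** Use the notation of Theorem A(5), and let $q:Z\to\overline M_\tau$ be the projection. By base change,
$$\Phi^*\Omega_*K_{\tilde\sigma,\beta}(a)=[q_*(F|_Z)].$$
Since $Z$ is quasi-compact, only finitely many $\mathcal M(\tau_l^i,\beta_l^{ij})$ are nonempty. So $\mathcal O_Z=\lim p_{l*}\mathcal O_{Z_l}$ has a finite filtration with graded pieces $p_{l*}\mathcal O_{Z_l}[1-l]$. Apply $q_*(F\otimes-)$. On the summand indexed by $(i,j)$ we have $qp_l=\Psi_l^i\circ\mathrm{st}$, so we obtain the alternating sum. ∎
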